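\documentclass[aps,onecolumn,preprint,tightenlines,nofootinbib,amsfonts,amssymb,amsmath,eqsecnum]{revtex4}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Divergence of Perturbation Series and Solvability for Analytic Central Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the divergence of Rayleigh--Schr\"odinger series for broad classes of analytic central potentials, for every level and angular momentum and with no sign condition. In a harmonic well the coefficients grow at least factorially unless every complex turning point obeys a quantization rule. For a Coulomb potential with any non-linear entire screening function, including the Yukawa potential, we obtain an explicit lower bound on the order of growth. We also show that the oscillator and the Coulomb potential are the only rational potentials of these two types which have even one convergent level.
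\end{abstract}

\maketitle

\section{Introduction}

Since Dyson's argument~\cite{Dy}, perturbation series in quantum theory have been expected to diverge unless a special mechanism protects them. Bender and Wu~\cite{BW} found factorial growth for the quartic oscillator, and the instanton method~\cite{BLZ} predicts the same for a general analytic well with a real or complex turning point.

The classical rigorous results~\cite{Si70,HS80}, reviewed in Ref.~\cite{Si82}, concern special perturbations such as $x^{2m}$. They use analyticity of an eigenvalue in the coupling together with positivity or tunneling estimates. Exact WKB analysis~\cite{DDP} gives detailed information on polynomial potentials whose Stokes geometry is known. For a potential as basic as Yukawa's, the evidence of which we are aware comes from large-order calculations~\cite{Vr86}.

On the other hand, divergence is not universal. Herbst and Simon~\cite{HS78} found anharmonic oscillators with convergent series, and $\mathcal{N}$-fold supersymmetry explains such examples through quasi-solvability~\cite{Tu88,AST,KSTU}. A general proof of divergence must therefore recognize the solvable cases. To our knowledge, no criterion of this kind has been established for a single level of an arbitrary analytic central potential.

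In this paper we give such criteria for both types of central wells. The first type is
\begin{align}
H=-\hbar^{2}\left(\frac{\rmd^{2}}{\rmd x^{2}}-\frac{\ell(\ell+1)}{x^{2}}\right)+V(x)+\hbar U(x),\qquad
E=\hbar\sum_{j\ge0}e_{j}\hbar^{j}.
\label{eq:H1}
\end{align}
Here $V=x^{2}+O(x^{4})$ and $U$ are even and holomorphic near $0$, $\ell>-3/2$, and $e_{0}=4n+2\ell+3+U(0)$ with $n=0,1,2,\ldots$. The eigenfunction behaves as $x^{\ell+1}$, so $\ell=-1,0$ give the even and odd states on the line. The second type is
\begin{align}
H=-\frac12\left(\frac{\rmd^{2}}{\rmd r^{2}}-\frac{\ell(\ell+1)}{r^{2}}\right)-\frac{\chi(gr)}{r},\qquad
E=\sum_{j\ge0}E_{j}g^{j},
\label{eq:H2}
\end{align}
where $\chi$ is holomorphic near $0$, $\chi(0)=1$, $\ell>-1$, and $E_{0}=-1/(2\nu^{2})$ with $\nu=n+\ell+1$. The potentials may have complex coefficients.

We show that, for $U=0$, one zero of $V$ which is not double, anywhere in its domain of holomorphy, forces factorial growth of every level of (\ref{eq:H1}). Double zeros do so too unless they are quantized (Theorem~1). For entire non-linear $\chi$, every level of (\ref{eq:H2}) diverges at an explicit rate (Theorem~2). For rational potentials we settle the question of convergence completely (Theorem~3).

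The proofs use neither Borel summation nor Stokes lines. We extract the classical exponential from the eigenfunction, as in logarithmic perturbation theory~\cite{DP}, and approximate the leading amplitude by averages of exact solutions over circles in the $\hbar$-plane. The passage from Taylor coefficients to global information is in the spirit of Hartogs' lemma. A related use of potential theory for divergence problems appears in Ref.~\cite{PM}.

Section~\ref{sec:app} constructs the approximants. Sections~\ref{sec:har} and \ref{sec:cou} apply them to the two types of wells, and Section~\ref{sec:rat} treats rational potentials. Examples follow in Section~\ref{sec:ex}, and Section~\ref{sec:dis} describes what remains open.

\section{Polynomial Subspaces and Holomorphic Approximants}
\label{sec:app}

We first bring both eigenvalue equations $Hu=Eu$ to the form
\begin{align}
\hbar\,(zF_{zz}+bF_{z})=A(z)F_{z}+\bigl(B(z)-\eta z^{d}\bigr)F,\qquad
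\eta=\sum_{j\ge1}\eta_{j}\hbar^{j},
\label{eq:F}
\end{align}
with $b>0$, $d\in\{0,1\}$, $A=z+\sum_{i\ge1}A_{i}z^{i+1}$ and $B=-n+\sum_{i\ge1}B_{i}z^{i}$.

For (\ref{eq:H1}), let $W=\sqrt{V}=x+O(x^{3})$, $S=\int_{0}^{x}W\,\rmd x$, $z=x^{2}$ and $u=x^{\ell+1}\rme^{-S/\hbar}F$. This gives
\begin{align}
b=\ell+\tfrac32,\quad d=0,\quad A=xW,\quad
4B=W'+\frac{2\ell+2}{x}W+U-e_{0},\quad \eta_{j}=\frac{e_{j}}{4}.
\label{eq:d1}
\end{align}
In (\ref{eq:H2}), the linear term of $\chi$ only shifts $E_{1}$, so we may assume $\chi'(0)=E_{1}=0$. Let $z=gr$, $\hbar=\nu g/2$ and $u=z^{\ell+1}\rme^{-z/2\hbar}F$. This gives
\begin{align}
b=2\ell+2,\quad d=1,\quad A=z,\quad B=\ell+1-\nu\chi(z),\quad
\eta_{j}=\nu(2/\nu)^{j}E_{j+1}.
\label{eq:d2}
\end{align}

Perturbation theory is the expansion at fixed $s=z/\hbar$. The above gauge factors differ from the unperturbed exponentials by formal series in $\hbar$ whose coefficients are polynomials in $s$. Thus, with $F=\sum_{j}\hbar^{j}p_{j}(s)$, the Rayleigh--Schr\"odinger recursion becomes
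\begin{align}
\cL p_{j}=\sum_{i=1}^{j}\bigl(A_{i}s^{i+1}\partial_{s}+B_{i}s^{i}\bigr)p_{j-i}
-s^{d}\sum_{i=1}^{j-d}\eta_{i}p_{j-d-i},
\label{eq:rec}
\end{align}
where $\cL=s\partial_{s}^{2}+(b-s)\partial_{s}+n$.

The operator $\cL$ is diagonal in the basis of Laguerre polynomials $L_{m}^{(b-1)}$, and $p_{0}\propto L_{n}^{(b-1)}$ spans its kernel on polynomials. The $p_{0}$-component of $s^{d}p_{0}$ is $1$ or $2n+b$, and for $d=j=1$ the right side of (\ref{eq:rec}) vanishes. Hence the $\eta_{j}$ and the polynomials $p_{j}$ are uniquely determined under the normalization $p_{0}(0)=1$, $p_{j}(0)=0$ for $j\geq1$. Since $\cL s^{m}=(n-m)s^{m}$ plus lower terms, induction gives
\begin{align}
\deg p_{j}\le n+j.
\end{align}
Consequently no negative powers of $\hbar$ occur in
\begin{align}
\cF(z,\hbar)=\hbar^{n}\sum_{j\ge0}\hbar^{j}p_{j}(z/\hbar)=\sum_{j\ge0}\hbar^{j}F_{j}(z)\in\bbC[[z,\hbar]].
\end{align}
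This is a formal solution of (\ref{eq:F}) with $\cF(0,\hbar)=\hbar^{n}$, and
\begin{align}
AF_{0}'+BF_{0}=0,\qquad F_{0}=c_{0}z^{n}+O(z^{n+1}),\qquad c_{0}\ne0.
\label{eq:F0}
\end{align}

Next, for numbers $\hbar\neq0$ and $\eta$, let $\Phi(z;\hbar,\eta)=\sum_{m}\phi_{m}z^{m}$ be the holomorphic solution of (\ref{eq:F}) with $\phi_{0}=1$. The Frobenius recursion equates $\hbar(m+1)(m+b)\phi_{m+1}$ to a linear combination of $\phi_{0},\dots,\phi_{m}$ with coefficients affine in $\eta$. Therefore $\hbar^{m}\phi_{m}$ is a polynomial in $\hbar$ and $\eta$, and $\cF=\hbar^{n}\Phi(z;\hbar,\eta(\hbar))$ as formal series. We define
\begin{align}
\eta^{[N]}(\hbar)&=\sum_{j=1}^{N}\eta_{j}\hbar^{j},\qquad
R_{N}=\max\bigl\{1,\,2|\eta_{1}|,\,\dots,\,2|\eta_{N}|^{1/N}\bigr\},\\
G_{N}(z)&=\frac{1}{2\pi\rmi}\oint_{|\hbar|=1/R_{N}}\hbar^{n-1}\,
\Phi\bigl(z;\hbar,\eta^{[N]}(\hbar)\bigr)\,\rmd\hbar.
\label{eq:GN}
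\end{align}
On the contour we have $|\eta^{[N]}|\le1$. Replacing $\eta(\hbar)$ by $\eta^{[N]}(\hbar)$ changes $\hbar^{n}\phi_{m}$ by $O(\hbar^{n-m+N+1})$, which leaves the constant term intact for $m\le N$. We obtain
\begin{align}
G_{N}(z)=F_{0}(z)+O(z^{N+1}).
\label{eq:key}
\end{align}
Thus $G_{N}$ reproduces the Taylor series of the WKB amplitude $F_{0}$ to high order, although it is an average of exact solutions.

We bound exact solutions by two elementary estimates. Suppose first that $v$ is holomorphic, $v(0)=1$ and $zv''+bv'=qv$, with $|q|\le Q$ for $|z|\le r$. Iterating
\[
v(z)=1+\int_{0}^{z}\!\int_{0}^{1}t^{b-1}q(tw)v(tw)\,\rmd t\,\rmd w
\]
and using $(b)_{m}\ge\beta^{m}m!$ with $\beta=\min(1,b)$, we get
\begin{align}
|v(z)|\le\sum_{m\geq0}\frac{(Qr)^{m}}{m!\,(b)_{m}}\le\exp\bigl(2\sqrt{Qr/\beta}\bigr),\qquad|z|\le r.
\label{eq:est1}
\end{align}
Suppose next that $u''=qu$ along a path on which $|q|\le\omega^{2}$, with $\omega>0$ non-decreasing. Gronwall's inequality gives
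\begin{align}
|u|+\frac{|u'|}{\omega}\le\left(|u|+\frac{|u'|}{\omega}\right)_{\text{initial}}\exp\int\omega\,|\rmd x|.
\label{eq:est2}
\end{align}

\section{Factorial Growth in Harmonic Wells}
\label{sec:har}

Let $V$ and $U$ be holomorphic in a domain $D\ni0$, and let $a\ne0$ be a zero of $V$ of order $m$. Join $0$ to $a$ by a simple polygonal arc in $D$ which avoids the other zeros. Choose simply connected neighborhoods $\Omega\Subset\Omega'\Subset D$ of the arc which contain no further zero.

The set $X=\{t:a+t^{2}\in\Omega\}$ is a bounded simply connected domain which covers $\Omega$ by $x=a+t^{2}$. Fix one of the two points $t_{0}$ over $x=0$. All zeros of $V$ have even order in $t$. Hence $W$ and $S$ continue from $t_{0}$ to bounded holomorphic functions on $X$.

On the contour in (\ref{eq:GN}), the function $v=\rme^{-S/\hbar}\Phi$ satisfies
\begin{align}
zv_{zz}+bv_{z}=\frac14\left(\frac{V}{\hbar^{2}}+\frac{U-e_{0}-4\eta^{[N]}}{\hbar}\right)v.
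\end{align}
The point $a$ is an ordinary point of this equation, so $v$ is holomorphic in $x\in\Omega'$. By (\ref{eq:est1}) and Cauchy's inequality, $v$ and its derivative are bounded by $\rme^{CR_{N}}$ on a fixed disc around $0$. Every other point of $\Omega$ is reached from the boundary of this disc by a path in $\Omega'$ of bounded length which stays away from $0$. Applying (\ref{eq:est2}) to $u=x^{\ell+1}v$ with $\omega=CR_{N}$, we find that $G_{N}$ is holomorphic on $X$ and
\begin{align}
\sup_{X}|G_{N}|\le\rme^{CR_{N}},
\end{align}
with $C$ independent of $N$.

Let $\varphi$ map $X$ conformally onto the unit disc, with $\varphi(t_{0})=0$. By (\ref{eq:key}), $G_{N+1}-G_{N}$ vanishes at $t_{0}$ to order at least $2N+2$. The Schwarz lemma yields
\begin{align}
|G_{N+1}(t)-G_{N}(t)|\le2\,\rme^{CR_{N+1}}\,|\varphi(t)|^{2N+2}.
\label{eq:sch}
\end{align}

Now assume that the coefficients grow more slowly than factorially, that is, $|e_{j}|^{1/j}=o(j)$. Then $R_{N}=o(N)$, and by (\ref{eq:sch}) the $G_{N}$ converge locally uniformly on all of $X$. Their limit $G$ has the Taylor series $F_{0}$ at $t_{0}$. By (\ref{eq:d1}) and (\ref{eq:F0}),
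\begin{align}
\frac{\rmd G}{G}=\vartheta-\frac{\rmd W}{2W}-(\ell+1)\frac{\rmd x}{x},\qquad
\vartheta=\frac{e_{0}-U}{2W}\,\rmd x.
\label{eq:dG}
\end{align}
Since $G$ is holomorphic at $t=0$, the form $\vartheta$ has at most a simple pole there, and
\begin{align}
0\le\operatorname{ord}_{t=0}G=\Res_{t=0}\vartheta-\frac{m}{2}.
\end{align}
If $m$ were odd, $\vartheta$ would change sign under $t\to-t$ and its residue would vanish, which is impossible. So $m$ is even. Then $W$, $S$ and the $G_{N}$ are single-valued functions of $x\in\Omega$, and $G$ has an integer order in $x-a$. We have proved the following.

\begin{description}
\item[Theorem 1] Consider any level of (\ref{eq:H1}). Either
\begin{align}
\limsup_{j\to\infty}\bigl(|e_{j}|/j!\bigr)^{1/j}>0,
\label{eq:fact}
\end{align}
or every zero $a\neq0$ of $V$ in $D$ has even order $m$ and, with $W$ continued along any arc as above, $(e_{0}-U)/W$ has a simple pole at $a$ and
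\begin{align}
n_{a}:=\Res_{x=a}\frac{e_{0}-U}{2W}-\frac{m}{4}\in\{0,1,2,\ldots\}.
\label{eq:quant}
\end{align}
For $U=0$, the second alternative means that all zeros are double and
\begin{align}
\frac{1}{W'(a)}=\frac{2n_{a}+1}{4n+2\ell+3}>0.
\label{eq:pos}
\end{align}
\end{description}

We note one consequence for later use. Let $U=0$, let $V$ be meromorphic in $\bbC$ with a zero $a\ne0$, and suppose that (\ref{eq:fact}) fails. Two arcs which differ only by passing on opposite sides of a pole of odd order would give opposite signs in (\ref{eq:pos}). Hence $V$ has no such pole. It follows that \emph{$W$ is meromorphic in $\bbC$ and all residues of $1/W$ are positive.}

\section{Growth for Screened Coulomb Potentials}
\label{sec:cou}

Let $\chi$ be entire. Here the obstruction to convergence lies at infinity. By (\ref{eq:d2}) and (\ref{eq:F0}),
\begin{align}
F_{0}=\sum_{m}a_{m}z^{m}=c_{0}z^{n}\rme^{h(z)},\qquad
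h(z)=\nu\int_{0}^{z}\frac{\chi(w)-1}{w}\,\rmd w.
\end{align}
Put $M(r)=\max_{|z|=r}|\chi|$ and $T(r)=\max_{|z|=r}\operatorname{Re}h$. On the contour in (\ref{eq:GN}), the function $v=\rme^{-z/2\hbar}\Phi$ satisfies
\begin{align}
zv''+bv'=\left(\frac{z}{4\hbar^{2}}-\frac{\nu\chi+\eta^{[N]}z}{\hbar}\right)v.
\end{align}
We combine (\ref{eq:est1}) with (\ref{eq:key}) for $N=m$ and with Cauchy's inequality. The result is
\begin{align}
|a_{m}|\le r^{-m}\exp\Bigl[C\Bigl(rR_{m}+\sqrt{rR_{m}M(r)}\Bigr)\Bigr]
\label{eq:am}
\end{align}
for all $m$ and all $r>0$.

Suppose that $R_{m}\le\delta m^{\sigma}+K$ for all $m$, where $0<\sigma<1$. Let $\rho\ge1$ and $r=\rho\rme^{\tau}$ with $0<\tau\le1$. Then (\ref{eq:am}) gives
\begin{align}
\ln\bigl(|a_{m}|\rho^{m}\bigr)\le-\tau m+C\delta r\,m^{\sigma}+C\sqrt{\delta rM(r)}\;m^{\sigma/2}
+C'\bigl(r+\sqrt{rM(r)}\bigr).
\end{align}
For $0<\alpha<1$ and $Y>0$ we have $Ym^{\alpha}-\tau m/4\le Y(4Y/\tau)^{\alpha/(1-\alpha)}$. We use this with $\alpha=\sigma$ and $\alpha=\sigma/2$, and sum the remaining factor $\rme^{-\tau m/2}$ over $m$. We arrive at
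\begin{align}
T(\rho)\le{}&C\tau^{-\sigma/(1-\sigma)}\Bigl[(\delta r)^{1/(1-\sigma)}+\bigl(\delta rM(r)\bigr)^{1/(2-\sigma)}\Bigr]\notag\\
&+C'\bigl(r+\sqrt{rM(r)}\bigr)+\ln(1/\tau),
\label{eq:T}
\end{align}
where $C$ does not depend on $\delta$ or $K$, and neither constant depends on $\rho$ or $\tau$.

Let first $\chi$ be a polynomial of degree $p\ge2$. Take $\sigma=1-1/p$ and $\tau=1$. The left side of (\ref{eq:T}) is asymptotic to a positive multiple of $\rho^{p}$. The right side is at most $C(\delta^{p}+\delta^{p/(p+1)})\rho^{p}+o(\rho^{p})$. Hence $\delta$ cannot be arbitrarily small, which excludes $|\eta_{j}|^{1/j}=o(j^{1-1/p})$.

Let next $\chi$ be transcendental. The Taylor coefficients of $h$ obey Carath\'eodory's inequality $|h_{i}|\rho^{i}\le2T(\rho)$, so $T$ eventually exceeds every power of $\rho$. Since $\chi=1+zh'/\nu$, the same inequality gives, for large $\rho$,
\begin{align}
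M(\rho+\kappa/2)\le C(\rho/\kappa)^{2}\,T(\rho+\kappa),\qquad0<\kappa\le1.
\end{align}
Borel's lemma (Lemma~2.4 of Ref.~\cite{Ha}) states that a continuous increasing function $f\ge1$ satisfies $f(\rho+1/f(\rho))<2f(\rho)$ outside a set of finite measure. Apply it to $f=T^{\epsilon}$. There are then arbitrarily large $\rho$ for which $T(\rho+\kappa)\le2^{1/\epsilon}T(\rho)$ with $\kappa=T(\rho)^{-\epsilon}$.

For these $\rho$ take $r=\rho+\kappa/2$, so that $\tau\ge\kappa/(4\rho)$. Then (\ref{eq:T}) becomes
\begin{align}
T(\rho)\le C_{\epsilon}\bigl(\rho\,T(\rho)^{\epsilon}\bigr)^{c}\,T(\rho)^{1/(2-\sigma)},
\end{align}
with $c$ depending only on $\sigma$. If $c\epsilon+1/(2-\sigma)<1$, this bounds $T(\rho)$ by a power of $\rho$, a contradiction. Hence $|\eta_{j}|^{1/j}=O(j^{\sigma})$ is excluded for every $\sigma<1$. In terms of the energy, the two cases read as follows.

\begin{description}
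\item[Theorem 2] Let $\chi$ be entire, and consider any level of (\ref{eq:H2}). If $\chi$ is a polynomial of degree $p\ge2$, then
\[
\limsup_{j\to\infty}|E_{j}|^{1/j}/j^{1-1/p}>0.
\]
If $\chi$ is transcendental, then $\limsup_{j\to\infty}|E_{j}|^{1/j}/j^{\sigma}=\infty$ for every $\sigma<1$. In particular, the series converges if and only if $\chi$ has degree at most one.
\end{description}

\section{Rational Potentials with a Convergent Level}
\label{sec:rat}

In this section $U=0$, the function $V$ or $\chi$ is rational, and $\eta(\hbar)$ is assumed to converge. We show that the eigenfunction is then elementary, and reach a contradiction by continuing it to zero coupling.

The function $\hbar^{n}\Phi(z;\hbar,\eta(\hbar))$ is holomorphic for $0<|\hbar|\le\hbar_{0}$ and continues in $z$ along every path avoiding the singular points of (\ref{eq:F}). Its Laurent coefficients of negative order in $\hbar$ have vanishing Taylor series at $z=0$, so they vanish identically. Thus $\cF$ is holomorphic at $\hbar=0$ along every such path, and
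\begin{align}
|F_{j}(z)|\le\hbar_{0}^{-j}\max_{|\hbar|=\hbar_{0}}|\cF(z,\hbar)|.
\label{eq:cauchy}
\end{align}
The coefficients of $y=\cF_{z}/\cF=\sum_{j}y_{j}\hbar^{j}$ are determined by $y_{0}=-B/A$ and
\begin{align}
Ay_{j+1}=\eta_{j+1}z^{d}+by_{j}+z\Bigl(y_{j}'+\sum_{i=0}^{j}y_{i}y_{j-i}\Bigr).
\label{eq:ric}
\end{align}

Suppose that $A$ and $B$ are rational. Then so is every $y_{j}$. For small $\hbar$, the series for $y$ converges uniformly outside small discs around infinity and the zeros and poles of $A$ and $B$. So $y$ is single-valued, and $u$ is an eigenvector of every local monodromy. It follows that $y$ is meromorphic at ordinary and regular singular points. It is also meromorphic at any point where the pole orders of the $y_{j}$ are bounded, with the same bound, because its Laurent coefficients on a surrounding circle can be computed term by term.

\subsection{Harmonic wells}

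The potential $V$ has no simple pole. Indeed, near such a pole $z=z_{1}$ we would have $y_{0}\sim1/[4(z-z_{1})]$. By (\ref{eq:ric}), $(F_{1}/F_{0})'=y_{1}$ would be asymptotic to a non-zero multiple of $(z-z_{1})^{-3/2}$. Then $F_{1}$ would grow like $(z-z_{1})^{-1/4}$. But (\ref{eq:est2}) with $\omega=C|z-z_{1}|^{-1/2}$ shows that $\cF$ is bounded along a segment ending at the pole, against (\ref{eq:cauchy}).

Nor does $V$ vanish at infinity. Otherwise $1/W$ grows like $x^{m}$ with $m\ge1$, and by (\ref{eq:dG}) $\ln|F_{0}|$ grows like $|x|^{m+1}$ along some ray. Equations (\ref{eq:est2}) and (\ref{eq:cauchy}) allow only $O(|x|)$.

If $0$ is the only zero of $V$, then $x^{2}/V$ is an even polynomial, and these two facts leave only $V=x^{2}$. Suppose that there is another zero. By the remark after Theorem~1, $W$ is an odd rational function and the residues of $1/W$ have a positive sum. As $W$ does not vanish at infinity, this forces $W=cx+O(1/x)$ with $c\ne0$. Since $W\neq x$, it has poles $\pm x_{i}$, of orders $m_{i}$ and with residues $\rho_{i}$.

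By (\ref{eq:ric}), each $y_{j}$ is $O(1/z)$ at infinity and has at most a simple pole at $z=x_{i}^{2}$. If $m_{i}\ge2$, only $y_{0}$ has a pole there, with residue $m_{i}/2$. Therefore $y$ is rational, and for large $\lambda=1/\hbar$,
\begin{align}
u=x^{\ell+1}P(x^{2})\,\rme^{-\lambda S_{\mathrm{r}}(x)}\prod_{i}(x^{2}-x_{i}^{2})^{\alpha_{i}}.
\label{eq:elem}
\end{align}
Here $P$ is a polynomial and $S_{\mathrm{r}}$ is the rational part of $S$. The exponents satisfy $\alpha_{i}(\alpha_{i}-1)=\lambda^{2}\rho_{i}^{2}$ if $m_{i}=1$, and $\alpha_{i}=m_{i}/2-\lambda\rho_{i}$ otherwise. Writing $V=c^{2}x^{2}+v_{0}+O(x^{-2})$ and expanding the equation at infinity, we find
\begin{align}
\lambda^{2}E=\lambda^{2}v_{0}+\lambda c\Bigl(2\ell+3+4\deg P+4\sum_{i}\alpha_{i}\Bigr).
\label{eq:E}
\end{align}

In a small disc of large $\lambda$, uncountably many values share the same degree $k=\deg P$ and the same branches $\alpha_{i}(\lambda)$. Define $E$ by (\ref{eq:E}) with this $k$. The existence of a non-zero $P$ of degree at most $k$ for which (\ref{eq:elem}) is a solution amounts to the vanishing of finitely many minors. These are polynomials in $\lambda$ and the $\alpha_{i}$, so the condition persists under analytic continuation in $\lambda$.

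We continue to $\lambda=0$ along a path for which $\alpha_{1}(0)>0$. This is automatic if $m_{1}\ge2$. If $m_{1}=1$, the two roots are connected by continuation and we choose $\alpha_{1}(0)=1$. At $\lambda=0$ the equation is $u''=\ell(\ell+1)u/x^{2}$. Since $x^{-\ell-1}u$ is even and holomorphic near $0$, it is a non-zero constant. But by (\ref{eq:elem}) it vanishes at $x_{1}$, a contradiction.

\subsection{Coulomb wells}

If $\chi$ grows like $z^{p}$ with $p\ge2$, then $\ln|F_{0}|$ grows like $|z|^{p}$ along some ray. Equations (\ref{eq:est2}) and (\ref{eq:cauchy}) allow only $O(|z|^{(p+1)/2})$. Similarly, at a pole $a$ of order $m\ge2$, $\ln|F_{0}|$ grows like $|z-a|^{1-m}$ in some direction, whereas $\int|z-a|^{-m/2}|\rmd z|$ is of smaller order. Hence all poles are simple and $\chi/z=c+\rho/z+O(z^{-2})$.

Suppose that there is a pole $a$. It is a regular singular point with exponents $0$ and $1$. A logarithm occurs, because the residue of the potential is non-zero. The monodromy eigenvector $u$ is therefore holomorphic and vanishes at $a$, and likewise at every other pole. By (\ref{eq:ric}), all $y_{j}$ are bounded at infinity. Thus $u=z^{\ell+1}P(z)\rme^{-\mu z}$ with a polynomial $P$ such that $P(a)=0$.

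With $\lambda=1/g$, the expansion at infinity shows that the equation is
\begin{align}
u''=\left[\frac{\ell(\ell+1)}{z^{2}}-2\lambda\Bigl(\frac{\chi}{z}-c\Bigr)+\mu^{2}\right]u,\qquad
\mu=\frac{\lambda\rho}{k+\ell+1},
\end{align}
where $k=\deg P$. One value of $k$ occurs for infinitely many $\lambda$. The existence of a non-zero $P$ of degree at most $k$ with $P(a)=0$ is a polynomial condition on $\lambda$, so it holds at $\lambda=0$. There $P$ must be constant, which is again a contradiction.

The series of the oscillator and of the Coulomb potential terminate. Hence we have a complete classification.

\begin{description}
\item[Theorem 3] Let $U=0$ and let $V$ be rational. A level of (\ref{eq:H1}) has a convergent series if and only if $V=x^{2}$. Let $\chi$ be rational. A level of (\ref{eq:H2}) has a convergent series if and only if $\chi$ is a polynomial of degree at most one.
\end{description}

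\section{Applications to Particular Potentials}
\label{sec:ex}

\noindent
\textit{Example 1.} Gaussian and rational wells [$U=0$].

The potentials $1-\rme^{-x^{2}}$ and $[x^{2}+\gamma x^{2}/(1+x^{2})]/(1+\gamma)$ with $\gamma\ne0,-1$ have simple zeros. Hence (\ref{eq:fact}) holds for all their levels in all dimensions.

\medskip\noindent
\textit{Example 2.} Trigonometric and elliptic potentials [$U=0$].

Let $V$ be any trigonometric polynomial or elliptic function of the form allowed in (\ref{eq:H1}). Its periods are zeros. If (\ref{eq:fact}) failed, $1/W$ would be meromorphic, periodic under the doubled periods, and would have only positive residues. Its integral around a period parallelogram vanishes in the elliptic case. So does its integral around a period strip in the trigonometric case, where $1/W\to0$ at both ends. Hence (\ref{eq:fact}) holds for every level of every such potential.

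\medskip\noindent
\textit{Example 3.} The double sine-Gordon model [$V=\sin^{2}x$, $U=-\zeta\cos x$, $\ell=-1,0$].

The level with index $k=2n+\ell+1$ has $e_{0}=2k+1-\zeta$, and (\ref{eq:quant}) at $a=\pi$ reads $n_{\pi}=\zeta-k-1$. For every complex $\zeta$, the series therefore satisfies (\ref{eq:fact}) unless $\zeta$ is an integer larger than $k$.

In the latter case it converges~\cite{AST,KSTU}. Indeed, the gauged operator $-\hbar\partial_{x}^{2}+2\sin x\,\partial_{x}+(1-\zeta)\cos x$ preserves the span of $\sin^{i}(x/2)\cos^{\zeta-1-i}(x/2)$ with $0\le i<\zeta$. At $\hbar=0$ it has the simple eigenvalues $2i+1-\zeta$ on this space, and they continue analytically in $\hbar$. Thus the convergent levels are exactly the quasi-solvable ones, and Theorem~1 is sharp for this family.

\medskip\noindent
\textit{Example 4.} Screened Coulomb potentials.

For the Yukawa potential, $\chi=\rme^{-z}$, and likewise for $\chi=\rme^{-z}\cos z$ or $\chi=\rme^{-z^{2}}$, every level satisfies $|E_{j}|>(j!)^{1-\epsilon}$ for infinitely many $j$, for each $\epsilon>0$.

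\section{Discussion and Summary}
\label{sec:dis}

We have shown that slow growth of the energy coefficients of one level forces the leading WKB amplitude to inherit the regularity and growth of exact solutions. This gives factorial divergence from a single non-quantized turning point, and divergence for all non-linear entire screening functions. It also determines all rational central potentials with a convergent level.

Our results do not settle Dyson's problem in full. Central symmetry is essential to the proof, because it makes the regular solution depend on the energy alone. For an asymmetric well, the ratio $u'(0)/u(0)$ is a second unknown series. The bounds concern upper limits and do not give the asymptotics of the coefficients. Finally, Theorem~1 leaves open the transcendental potentials which satisfy (\ref{eq:quant}) at every zero, and we have not treated transcendental screening functions with poles. These classes contain the solvable P\"oschl--Teller and Hulth\'en potentials, and it would be of interest to know whether they contain any other convergent levels.

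\end{document}
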